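\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Regularity dichotomies through the fixed point]{Regularity dichotomies for Brjuno-like functions:\\ an elementary proof through the fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an expanding map of the circle. The twisted cohomological equation
\[
v=\alpha\circ F-(DF)^\beta\alpha
\]
has the functions of Weierstrass and Takagi among its solutions. Marmi and Smania proved that, for nonlinear $F$ and H\"older $v$, the bounded solution is either as regular as the data or $\beta$-anti-H\"older. The second case is generic, and the first occurs either for every $\beta$ or only for isolated values. Their proof uses fractional derivatives, distributional solutions of the Liv\v{s}ic equation and the asymptotic variance.

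We give a short, self-contained proof of the whole theorem. It rests on one telescoping identity, which shows that the solution is regular exactly when an explicit series, summed along backward orbits converging to the fixed point, is periodic. The same identity gives their theorems for $C^{1+\gamma}$ data and for Besov data, the latter for a larger range of exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The twisted cohomological equation}
Given an expanding map $F$ of the circle, a function $v$ and $\beta>0$, consider the equation
\begin{equation}\label{tce}
v=\alpha\circ F-(DF)^\beta\alpha .
\end{equation}
If $v$ is bounded there is exactly one bounded solution,
\begin{equation}\label{forward}
\alpha_{\beta,v}=-\sum_{n=0}^\infty\frac{v\circ F^n}{(DF^{n+1})^\beta}.
\end{equation}
The Brjuno function satisfies an equation of this kind over the Gauss map \cite{MMY}, and Marmi and Smania \cite{MS} accordingly call these solutions \emph{Brjuno-like functions}.

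They proved a dichotomy for the regularity of $\alpha_{\beta,v}$ when $v$ and $DF$ are merely H\"older. To do so they define a fractional derivative from the Haar basis of a Markov partition and establish approximate chain and Leibniz rules for it. This turns (\ref{tce}) into a Liv\v{s}ic equation for a distribution, which they analyse with transfer operators. Our purpose is to prove their theorem directly, using only bounded distortion, geometric series and the identity theorem for holomorphic functions.

\subsection{Weierstrass-type functions}
If $F(x)=\ell x \bmod 1$, then (\ref{forward}) is a Weierstrass-type series. Kaplan, Mallet-Paret and Yorke \cite{KMY} and Hu and Lau \cite{HL} obtained lower bounds for its oscillation from the nonvanishing of the corresponding two-sided series, the Weierstrass--Mandelbrot function of Berry and Lewis \cite{BL}. Przytycki and Urba\'nski \cite{PU} showed that such bounds force the graph to have Hausdorff dimension larger than one.

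For analytic $v$, Ren and Shen \cite{RS} proved that either the solution is analytic or its graph has dimension $2-\beta$. They bound the number of exceptional parameters by viewing a series along backward orbits, built from $Dv$, as a holomorphic function of the parameter. Li, Pan, Tong and Xu \cite{LPTX} recently extended this to $v\in C^r$, $r>1$. The exact dimension is a much harder question, and we do not consider it.

\subsection{Invariant graphs over nonlinear maps}
The work closest to our argument is that of Bedford \cite{Bed}. He showed that the invariant graph of a smooth skew product is $C^1$ if the strong invariant manifolds of the fixed points coincide, and that otherwise it oscillates at the largest possible rate. See Hadjiloucas, Nicol and Walkden \cite{HNW} and D\'iaz, Gelfert, Gr\"oger and J\"ager \cite{DGGJ} for hyperbolic bases. Todorov \cite{Tod} applied Bedford's theorem to (\ref{tce}) with $F\in C^2$ and $v\in C^{1+\epsilon}$. The case $\beta=1$ is due to de Lima and Smania \cite{LS}.

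We combine Bedford's idea of testing the graph against a curve through a fixed point with the analytic continuation of Ren and Shen. What we add is a form of this scheme that needs no derivative of $v$ or of $DF$, and in which the obstruction to regularity is an explicit function, holomorphic across $\beta=0$.

\section{Main results}

\subsection{The dichotomies}
Throughout, $\gamma\in(0,1)$ and $F$ is a $C^{1+\gamma}$ expanding map of $\Sone=\R/\mathbb{Z}$ of degree $\ell\geq2$. Write $\osc_J\alpha=\sup_J\alpha-\inf_J\alpha$. A function $\alpha$ is \emph{$\beta$-anti-H\"older} if there is $c>0$ such that $\osc_J\alpha\geq c|J|^\beta$ for every arc $J$. The following is the main theorem of \cite{MS}, where it is stated for $\ell=2$.

\begin{mainthm}[H\"older data]\label{holder}
Let $k\geq\gamma$ and $\beta\in(0,\gamma)$, let $C^k=C^k(\Sone,\R)$, and put
\[
\Omega_\beta=\{v\in C^k\colon \alpha_{\beta,v}\notin C^{\beta+\delta}\text{ for all }\delta>0\}.
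\]
Then $\alpha_{\beta,v}\in C^\beta$ for all $v\in C^k$, and the following hold.
\begin{itemize}
\item[A.] $\Omega_\beta$ is open and dense in $C^k$.
\item[B.] Let $s\in\mathbb{N}$ and $d\geq1$. For $\eta$ in a residual subset of $C^s([0,1]^d,C^k)$, we have $\eta(t)\in\Omega_\beta$ for Lebesgue almost every $t$.
\item[C.] If $t\in(a,b)\mapsto v_t\in C^k$ is real analytic, then $\{t\colon v_t\notin\Omega_\beta\}$ is either discrete or all of $(a,b)$.
\item[D.] For $v\in C^k$, the set $\Lambda=\{\beta\in(0,\gamma)\colon v\notin\Omega_\beta\}$ either has no accumulation point in $[0,\gamma)$ or is all of $(0,\gamma)$.
\item[E.] If $v\notin\Omega_\beta$, then $\alpha_{\beta,v}\in C^\gamma$.
\item[F.] If $v\in\Omega_\beta$, then $\alpha_{\beta,v}$ is $\beta$-anti-H\"older and nowhere differentiable, and its graph has Hausdorff dimension larger than $1$.
\end{itemize}
\end{mainthm}

The condition defining $\Omega_\beta$ does not involve $k$, and we use the notation $v\in\Omega_\beta$ for any $v\in C^\gamma$. Sections \ref{sec:pull}--\ref{sec:proof} contain the entire proof of Theorem \ref{holder}. The method also gives the two companion theorems of \cite{MS}.

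\begin{mainthm}[$C^{1+\gamma}$ data]\label{smooth}
Let $F\in C^{2+\gamma}$, $v\in C^{1+\gamma}$ and $\Lambda=\{\beta\in(0,1)\colon v\notin\Omega_\beta\}$. Then $\alpha_{\beta,v}\in C^{1+\gamma}$ for every $\beta\in\Lambda$. Either $\Lambda$ is finite, or $\Lambda=(0,1)$ and $(Dv+D^2F\cdot\alpha_{1,v})/DF$ is cohomologous to zero.
\end{mainthm}

\begin{mainthm}[Besov data]\label{besov}
Let $\beta\in(0,\gamma)$. For real-valued $v\in B^\gamma_{1,1}$, let $\alpha_{\beta,v}$ be the unique $L^1$ solution of (\ref{tce}), and put
\[
\Omega'_\beta=\{v\in B^\gamma_{1,1}\colon\alpha_{\beta,v}\notin B^{\beta+\delta}_{1,1}\text{ for all }\delta>0\}.
\]
Then items A, B and C of Theorem \ref{holder} hold with $B^\gamma_{1,1}$ and $\Omega'_\beta$ in place of $C^k$ and $\Omega_\beta$. Moreover:
\begin{itemize}
\item[D.] For $v\in B^\gamma_{1,1}$, the set $\{\beta\in(0,\gamma)\colon v\notin\Omega'_\beta\}$ is either discrete or all of $(0,\gamma)$.
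\item[E.] If $v\notin\Omega'_\beta$, then $\alpha_{\beta,v}\in B^{\gamma-\delta}_{1,1}$ for all $\delta>0$.
\end{itemize}
\end{mainthm}

\begin{remark}
In \cite{MS}, Theorem \ref{besov} is proved for $\beta<\gamma-1/2$, a restriction that makes the variance finite. That paper also contains results on abstract Markov maps, on distributional solutions and on the Central Limit Theorem. We neither use nor reprove those.
\end{remark}

\subsection{Strategy of the proof}
Lift $F$ to the line. Pulling two points $x,y$ back by $F^n$ multiplies the increment of $\alpha$ by $(DF^n)^{-\beta}$, up to an error in the original increment of at most $K|x-y|^\gamma$, whatever $n$ is. So either no increment exceeds this error, and $\alpha\in C^\gamma$, or some increment does, and its pullbacks make $\alpha$ oscillate in every interval.

To decide which case occurs, put $y$ at the fixed point and let $n\to\infty$. This produces a second solution of (\ref{tce}), defined on the line and regular at the fixed point. It agrees with $\alpha$ exactly when it is periodic. Periodicity is a condition linear in $v$ and holomorphic in $\beta$, and items A--D follow.

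\subsection{Expanding maps}
After a rotation, $F$ has a lift to $\R$, again denoted by $F$, with $F(0)=0$ and $F(x+1)=F(x)+\ell$. Functions on $\Sone$ are regarded as $1$-periodic functions on $\R$. Put
\[
g=DF,\qquad\lambda=g(0)>1,\qquad T_\beta f=f\circ F-g^\beta f,
\]
so that (\ref{tce}) reads $T_\beta\alpha=v$. The lift is a diffeomorphism of $\R$, and we write
\[
x_n=F^{-n}(x),\qquad G_n(x)=DF^n(x_n)=g(x_1)\cdots g(x_n),\qquad G_0=1 .
\]
Expansion means that $G_n\geq c\,\theta^n$ for some $\theta>1$. The letters $c,C$ denote positive constants that never depend on the points, the intervals or the number of iterates, and $A\asymp B$ means $cB\leq A\leq CB$.

For each fixed $R$ we have \emph{bounded distortion}:
\begin{equation}\label{dist}
G_n(x)\asymp G_n(y),\qquad|x_n-y_n|\asymp\frac{|x-y|}{G_n(x)}\qquad\text{if }|x-y|\leq R.
\end{equation}
Indeed $|\log g(x_j)-\log g(y_j)|\leq C\theta^{-j\gamma}$ is summable, which gives the first estimate. The second follows from the mean value theorem, since $DF^{-n}=1/G_n$.

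\section{Dichotomy by pulling back increments}\label{sec:pull}

Let $\alpha=\alpha_{\beta,v}$ and
\[
e(x,y)=v(x)-v(y)+\big(g(x)^\beta-g(y)^\beta\big)\alpha(y).
\]
By (\ref{tce}), $\alpha(Fx)-\alpha(Fy)=g(x)^\beta(\alpha(x)-\alpha(y))+e(x,y)$. Iterating, we obtain the identity on which everything rests:
\begin{equation}\label{key}
\alpha(x)-\alpha(y)=G_n(x)^\beta\big(\alpha(x_n)-\alpha(y_n)\big)+\sum_{j=1}^nG_{j-1}(x)^\beta e(x_j,y_j).
\end{equation}

Let $v\in C^\gamma$, $\beta\in(0,\gamma)$ and $R=2\max g$. By (\ref{forward}) we have $\|\alpha\|_\infty\leq C\|v\|_\infty$, so $|e(x,y)|\leq C\|v\|_{C^\gamma}|x-y|^\gamma$. If $|x-y|\leq R$, then by (\ref{dist}) the $j$-th term of the sum in (\ref{key}) is at most $C\|v\|_{C^\gamma}|x-y|^\gamma G_j(x)^{\beta-\gamma}$ in absolute value. These bounds decay geometrically. Hence there is $K$, depending only on $F$, $\beta$ and $\gamma$, such that for all $n$ and $|x-y|\leq R$,
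\begin{equation}\label{error}
\Big|\alpha(x)-\alpha(y)-G_n(x)^\beta\big(\alpha(x_n)-\alpha(y_n)\big)\Big|\leq K\|v\|_{C^\gamma}|x-y|^\gamma .
\end{equation}

The next argument follows the pattern of \cite{Bed}. Versions of it for second differences and for Haar coefficients appear in \cite{LS} and \cite{MS}.

\begin{proposition}\label{dich}
Let $v\in C^\gamma$ and $\beta\in(0,\gamma)$. Then $\alpha\in C^\beta$. Moreover, either
\begin{equation}\label{regular}
|\alpha(x)-\alpha(y)|\leq K\|v\|_{C^\gamma}|x-y|^\gamma\quad\text{whenever }|x-y|\leq1,
\end{equation}
and then $v\notin\Omega_\beta$, or $\alpha$ is $\beta$-anti-H\"older, and then $v\in\Omega_\beta$.
\end{proposition}

\begin{proof}
Let $J$ be a closed interval with $0<|J|\leq1$, and let $n$ be the first time at which $|F^nJ|\geq2$. Then $|F^nJ|\leq R$, so $G_n\asymp1/|J|$ on $F^nJ$ by (\ref{dist}). Since $\alpha$ is bounded, (\ref{error}) applied to all $x,y\in F^nJ$ gives $\osc_J\alpha\leq C|J|^\beta$. Thus $\alpha\in C^\beta$.

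Suppose that (\ref{regular}) fails for a pair $x,y$, so that
\[
\epsilon=|\alpha(x)-\alpha(y)|-K\|v\|_{C^\gamma}|x-y|^\gamma>0 .
\]
Translating both points by the same integer does not change $\epsilon$. Since $|F^nJ|\geq2$, we may therefore assume $x,y\in F^nJ$. Then $x_n,y_n\in J$, and (\ref{error}) gives
\[
\osc_J\alpha\geq|\alpha(x_n)-\alpha(y_n)|\geq\epsilon\,G_n(x)^{-\beta}\geq c\,\epsilon|J|^\beta .
\]
So $\alpha$ is $\beta$-anti-H\"older, and it belongs to no $C^{\beta+\delta}$.
\end{proof}

\section{The solution attached to the fixed point}\label{sec:fixed}

For $w\in C^\gamma$ with $w(0)=0$, and for complex $\beta$ with $\re\beta<\gamma$, define
\begin{equation}\label{backward}
U_\beta w(x)=\sum_{j=1}^\infty G_{j-1}(x)^\beta w(x_j),\qquad x\in\R.
\end{equation}
Taking $y=0$ in (\ref{dist}) gives $G_j(x)\asymp\lambda^j$ and $|x_j|\asymp\lambda^{-j}|x|$ on bounded sets. Hence
\begin{equation}\label{term}
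|G_{j-1}(x)^\beta w(x_j)|\leq C\|w\|_{C^\gamma}\lambda^{j(\re\beta-\gamma)}|x|^\gamma,
\end{equation}
locally uniformly in $x$ and $\beta$, and the series converges. Since $(Fx)_j=x_{j-1}$ and $G_j(Fx)=g(x)G_{j-1}(x)$, a shift of the index shows that $T_\beta U_\beta w=w$ on $\R$.

\begin{proposition}\label{crit}
Let $w\in C^\gamma$, $w(0)=0$ and $\beta\in(0,\gamma)$. Then $w\notin\Omega_\beta$ if and only if $U_\beta w$ is $1$-periodic. In that case $\alpha_{\beta,w}=U_\beta w$.
\end{proposition}

\begin{proof}
Put $\alpha=\alpha_{\beta,w}$. By (\ref{forward}) we have $\alpha(0)=0$, so (\ref{key}) with $y=0$ reads
\[
\alpha(x)=G_n(x)^\beta\alpha(x_n)+\sum_{j=1}^nG_{j-1}(x)^\beta w(x_j).
\]
If $w\notin\Omega_\beta$, then $\alpha\in C^\gamma$ by Proposition \ref{dich}. The first term on the right is then $O(\lambda^{n(\beta-\gamma)})$, so $U_\beta w=\alpha$ is periodic.

Conversely, if $U_\beta w$ is periodic, it is a bounded solution and so equals $\alpha$. By (\ref{term}), $|\alpha(x)|\leq C|x|^\gamma$ near $0$. Thus $\alpha$ is not $\beta$-anti-H\"older, and $w\notin\Omega_\beta$ by Proposition \ref{dich}.
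\end{proof}

\begin{remark}
If $F(x)=\ell x$, then
$U_\beta w(x)-\alpha_{\beta,w}(x)=\sum_{n\in\mathbb{Z}}\ell^{-\beta(n+1)}w(\ell^nx)$,
so Proposition \ref{crit} is a nonlinear form of the criterion in \cite{KMY,HL}. For smooth data, the graph of $U_\beta w$ is the invariant curve through the fixed point used in \cite{Bed}.
\end{remark}

\section{Genericity and dimension: proof of Theorem \ref{holder}}\label{sec:proof}

We need two general facts, neither of which involves dynamics. The first is standard.

\begin{lemma}\label{subspace}
Let $N$ be a proper closed subspace of a real Banach space $X$. Then items A, B and C of Theorem \ref{holder} hold with $X$ and $X\setminus N$ in place of $C^k$ and $\Omega_\beta$.
\end{lemma}

\begin{proof}
Item A is clear. For C, the image of $v_t$ in $X/N$ is a real analytic function of $t$, so it vanishes identically or has isolated zeros.

For B, let $Z(\eta)=\eta^{-1}(N)$. It suffices to show that $\{\eta\colon\Leb Z(\eta)<1/m\}$ is open and dense for each $m\geq1$. As $\epsilon\downarrow0$, the sets $\{t\colon\dist(\eta(t),N)\leq\epsilon\}$ decrease to $Z(\eta)$, and they contain $Z(\eta')$ if $\|\eta'-\eta\|_\infty\leq\epsilon$. This gives openness. If $v_0\notin N$, the sets $Z(\eta+rv_0)$, $r\in\R$, are pairwise disjoint, so all but countably many are null. This gives density.
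\end{proof}

The second is due to Przytycki and Urba\'nski \cite[Theorem 4]{PU}. We include a short proof by the usual porosity count.

\begin{lemma}\label{dimension}
Let $\beta\in(0,1)$, and let $f\colon[0,1]\to\R$ satisfy $c|J|^\beta\leq\osc_Jf\leq C|J|^\beta$ for every interval $J$. Then the graph of $f$ has Hausdorff dimension larger than $1$.
\end{lemma}

\begin{proof}
Fix an integer $M\geq2$ with $2CM^{-\beta}\leq c/2$. Let $J$ be an $M$-adic interval and $Y$ an interval with $|Y|<c|J|^\beta/2$. Then $f$ avoids $Y$ on at least one of the $M$ children of $J$, for otherwise
\[
\osc_Jf\leq|Y|+2C(|J|/M)^\beta<c|J|^\beta .
\]
Fix $p\in(1,1/\beta)$. Let $I$ be $M$-adic and $|I|=|Y|=M^{-n}$. For large $n$, the observation applies to every $J$ of generation $j$ with $n\leq j<pn$. Discarding one child of each remaining interval at each of these generations, we get
\[
\Leb\{x\in I\colon f(x)\in Y\}\leq M^{-n}(1-1/M)^{(p-1)n}=M^{-n(1+\epsilon)},
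\]
with $\epsilon>0$ independent of $n$. A set of diameter at most $M^{-n}$ is covered by two such squares $I\times Y$. So the lift of Lebesgue measure to the graph gives mass $O(r^{1+\epsilon})$ to each set of diameter $r$. By the mass distribution principle, the dimension is at least $1+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Proposition \ref{dich} gives $\alpha_{\beta,v}\in C^\beta$, item E, and the anti-H\"older property in item F. That property rules out differentiability at any point, since $\beta<1$, and Lemma \ref{dimension} gives the rest of F.

\emph{Items A, B and C.} By item E, the set $N=C^k\setminus\Omega_\beta=\{v\colon\alpha_{\beta,v}\in C^\gamma\}$ is a linear subspace. It is closed, because it is characterized by (\ref{regular}) and $v\mapsto\alpha_{\beta,v}$ is continuous in the uniform norm. Now take
\[
v_0(x)=1-\cos2\pi x .
\]
Since $F^{-j}(1)\in(0,1)$ for all $j\geq1$, every term of $U_\beta v_0(1)$ is positive, whereas $U_\beta v_0(0)=0$. By Proposition \ref{crit}, $v_0\in\Omega_\beta$. So $N$ is proper, and Lemma \ref{subspace} applies.

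\emph{Item D.} Put
\[
w_\beta=v-v(0)\,\frac{g^\beta-1}{\lambda^\beta-1}.
\]
(A correction by a multiple of $1-g^\beta$, with a different coefficient, is also used in \cite{MS}.) Then $w_\beta(0)=0$. For $\beta\in(0,\gamma)$ we have $w_\beta=v-T_\beta a$, where $a$ is the constant $v(0)/(1-\lambda^\beta)$. So the solutions for $v$ and for $w_\beta$ differ by a constant. By Proposition \ref{crit}, $\Lambda$ is the set of common zeros in $(0,\gamma)$ of the functions
\[
\Delta_x(\beta)=U_\beta w_\beta(x+1)-U_\beta w_\beta(x),\qquad x\in\R .
\]
The singularity of $\beta\mapsto w_\beta\in C^\gamma$ at $\beta=0$ is removable. Hence, by (\ref{term}), each $\Delta_x$ is holomorphic on the half-strip $\re\beta<\gamma$, $|\im\beta|<2\pi/\log\lambda$, which contains $[0,\gamma)$. If $\Lambda\neq(0,\gamma)$, some $\Delta_x$ is not identically zero, and its zeros cannot accumulate in $[0,\gamma)$.
\end{proof}

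\section{Smoother data: proof of Theorem \ref{smooth}}

The preceding sections now apply with any exponent in $(0,1)$ in place of $\gamma$. To continue the series past $\beta=1$, we remove one more Taylor coefficient at the fixed point. Let $\psi_\beta(x)=a+b\sin2\pi x$, where
\[
a=\frac{v(0)}{1-\lambda^\beta},\qquad b=\frac{Dv(0)+a\beta\lambda^{\beta-1}Dg(0)}{2\pi(\lambda-\lambda^\beta)} .
\]
Then $w_\beta=v-T_\beta\psi_\beta\in C^{1+\gamma}$ satisfies $w_\beta(0)=Dw_\beta(0)=0$. It is holomorphic in $\beta$ on
\[
\mathcal{D}=\{0<\re\beta<1+\gamma,\ |\im\beta|<2\pi/\log\lambda\},
\]
except for at most a simple pole at $\beta=1$.

Fix a compact interval $I\ni0$ and write $h_j=F^{-j}$. We have
\[
Dh_j=\frac1{G_j},\qquad D^2h_j=-\frac1{G_j}\sum_{i=1}^j\frac{(D\log g)\circ h_i}{G_i},
\]
so $\|h_j\|_{C^2(I)}\leq C\lambda^{-j}$. By the chain rule, if $f\in C^{1+\gamma}$ and $f(0)=0$, then
\[
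\|f\circ h_j\|_{C^{1+\gamma}(I)}\leq C\lambda^{-j}\big(|Df(0)|+\lambda^{-j\gamma}\|f\|_{C^{1+\gamma}}\big).
\]
Taking $f=\log(g/\lambda)$ and summing, we see that $\log(\lambda^{-j}G_j)$ is bounded in $C^{1+\gamma}(I)$. Taking $f=w_\beta$, we conclude that the $j$-th term of $U_\beta w_\beta$ has norm $O(\lambda^{j(\re\beta-1-\gamma)})$ in $C^{1+\gamma}(I)$. Therefore
\[
u_\beta=\psi_\beta+U_\beta w_\beta
\]
is holomorphic on $\mathcal{D}$ with values in $C^{1+\gamma}(I)$, except for at most a simple pole at $1$. By Proposition \ref{crit}, an exponent $\beta\in(0,1)$ belongs to $\Lambda$ if and only if $u_\beta$ is periodic, and then $\alpha_{\beta,v}=u_\beta\in C^{1+\gamma}$.

If $\Lambda\neq(0,1)$, one of the holomorphic functions $(\beta-1)(u_\beta(x+1)-u_\beta(x))$ is not identically zero. So $\Lambda$ has no accumulation point in $(0,1]$. By Theorem \ref{holder}.D it does not accumulate at $0$ either, and so it is finite.

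Suppose that $\Lambda=(0,1)$. By (\ref{forward}), $\alpha_{\beta,v}(x)$ is holomorphic for $\re\beta>0$, so it equals $u_\beta(x)$ throughout $\mathcal{D}\setminus\{1\}$. Hence $\alpha=\alpha_{1,v}$ is the mean of $u_\beta$ over a small circle centred at $1$, and $\alpha\in C^{1+\gamma}$. Differentiating (\ref{tce}) with $\beta=1$ gives
\[
\frac{Dv+D^2F\cdot\alpha}{DF}=D\alpha\circ F-D\alpha .
\]
This completes the proof.\qed

\section{Besov data: proof of Theorem \ref{besov}}

Values at the fixed point are no longer defined, so we integrate (\ref{key}) instead. For $s\in(0,1)$ we use the classical norm $\|f\|_s=\|f\|_{L^1}+[f]_s$ on $B^s=B^s_{1,1}(\Sone)$, where
\[
[f]_s=\langle f(x)-f(y)\rangle_s,\qquad\langle k\rangle_s=\int_0^1\!\!\int_{|y-x|\leq1}\frac{|k(x,y)|}{|x-y|^{1+s}}\,dy\,dx .
\]
For periodic $f$, uniformly in $n$,
\begin{equation}\label{push}
\int_0^1|f\circ F^n|=\sum_{m=0}^{\ell^n-1}\int_m^{m+1}\frac{|f|}{G_n}\asymp\int_0^1|f| ,
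\end{equation}
because $1/G_n\asymp|F^{-n}[m,m+1]|$ on $[m,m+1]$, and these lengths add up to $1$. It follows that (\ref{forward}) converges in $L^1$ to the unique $L^1$ solution $\alpha$, that $\|\alpha\|_{L^1}\leq C\|v\|_{L^1}$, and that (\ref{key}) holds almost everywhere.

\begin{lemma}\label{boot}
Let $0<\beta<r\leq s<\gamma$ and $v\in B^s$. If $\alpha=\alpha_{\beta,v}\in B^r$, then $\|\alpha\|_s\leq C\|v\|_s$, with $C$ independent of $v$.
\end{lemma}

\begin{proof}
Let $k(x+1,y+1)=k(x,y)$ and $j\leq n$. Put $x=F^n(z)$, so that $x_j=F^{n-j}(z)$. We claim that
\begin{equation}\label{scale}
\int_0^1\!\!\int_{|y-x|\leq1}\frac{G_j(x)^\beta|k(x_j,y_j)|}{|x-y|^{1+s}}\,dy\,dz\leq C\theta^{-j(s-\beta)}\langle k\rangle_s .
\end{equation}
Indeed, change variable from $y$ to $y_j$, noting that $|y_j-x_j|\leq1$. By (\ref{dist}), the inner integral is at most
\[
CG_j(x)^{\beta-s}\int_{|y'-x_j|\leq1}\frac{|k(x_j,y')|}{|x_j-y'|^{1+s}}\,dy' .
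\]
The last integral is a periodic function of $x_j$, so (\ref{push}) gives (\ref{scale}).

Now take absolute values in (\ref{key}), divide by $|x-y|^{1+s}$, and integrate over $z\in[0,1]$ and $\tau\leq|y-x|\leq1$. On the left use (\ref{push}). For the sum use (\ref{scale}) with $k=e$. For the remaining term use $|x-y|^{-1-s}\leq\tau^{r-s}|x-y|^{-1-r}$ and (\ref{scale}) with $j=n$ and $r$ in place of $s$. We obtain
\[
\int_0^1\!\!\int_{\tau\leq|y-x|\leq1}\frac{|\alpha(x)-\alpha(y)|}{|x-y|^{1+s}}\,dy\,dx\leq C\tau^{r-s}\theta^{-n(r-\beta)}[\alpha]_r+C\langle e\rangle_s .
\]
Since $g^\beta\in C^\gamma$ and $s<\gamma$, we have $\langle e\rangle_s\leq[v]_s+C\|\alpha\|_{L^1}\leq C\|v\|_s$. Let $n\to\infty$, and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
Lemma \ref{boot} gives item E. Let $s<\gamma$. Composition with $F$ is bounded on $B^s$, by a change of variables, and $\|\varphi f\|_s\leq C\|\varphi\|_{C^\gamma}\|f\|_s$. So $T_\beta$ is an entire family of bounded operators on the complexification of $B^s$. For $\beta\in(0,s)$, Lemma \ref{boot} shows that $\|f\|_s\leq C\|T_\beta f\|_s$, and that for $v\in B^\gamma$,
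\[
v\notin\Omega'_\beta\iff v\in T_\beta(B^s).
\]
In particular $B^\gamma\setminus\Omega'_\beta$ is a closed subspace.

To see that it is proper, take $v_0=1-\cos2\pi x$ again. Its solution $\alpha$ is $\beta$-H\"older and $\beta$-anti-H\"older. So each interval of length $1/n$ contains two subintervals of length $c/n$ such that the values of $\alpha$ on one differ from those on the other by at least $cn^{-\beta}$. Summing over $n$ consecutive intervals gives $[\alpha]_s\geq cn^{s-\beta}$ for all $n$. Hence $v_0\in\Omega'_\beta$, and Lemma \ref{subspace} gives A, B and C.

For D, let $\beta_0\in(0,\gamma)$ be an accumulation point of $\{\beta\colon v\notin\Omega'_\beta\}$. By Lemma \ref{kato} below, applied in $B^s$ with $\beta_0<s<\gamma$, this set contains a neighbourhood of $\beta_0$. Its accumulation points therefore form an open and closed subset of $(0,\gamma)$ that is contained in the set itself, and D follows.
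\end{proof}

\section{Appendix}

\subsection*{Ranges of holomorphic families}
The following fact belongs to the classical perturbation theory of semi-Fredholm operators \cite{Kato}. It is used only for item D of Theorem \ref{besov}.

\begin{lemma}\label{kato}
Let $T_\beta$ be a holomorphic family of bounded operators on a Banach space $X$, defined near $\beta_0$, with $T_{\beta_0}$ bounded below. If $v\in T_{\beta_i}X$ for a sequence $\beta_i\to\beta_0$ with $\beta_i\neq\beta_0$, then $v\in T_\beta X$ for all $\beta$ near $\beta_0$.
\end{lemma}

\begin{proof}
Assume $\beta_0=0$. Choose a disc around $0$ on which $\|T_\beta\|$ is bounded and $\|T_\beta f\|\geq c\|f\|$ for all $f$. We may assume that it contains all $\beta_i$. Let $H$ be the space of bounded holomorphic $X$-valued functions $p$ on this disc such that $p(\beta_i)\in T_{\beta_i}X$ for all $i$, with the supremum norm.

Given $p\in H$, write $p(\beta_i)=T_{\beta_i}f_i$. The $f_i$ are bounded, so $T_0f_i\to p(0)$. Since $T_0$ has closed range, $p(0)=T_0a$ for a unique $a$, and $\|a\|\leq\|p\|/c$. The function $Sp(\beta)=(p(\beta)-T_\beta a)/\beta$ belongs to $H$. By the Schwarz lemma, $\|Sp\|\leq L\|p\|$ with $L$ independent of $p$. Starting from $p\equiv v$ and iterating, we get
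\[
v=T_\beta\sum_{n<m}a_n\beta^n+\beta^m\,S^mp(\beta),\qquad\|a_n\|\leq L^n\|v\|/c .
\]
For $\beta$ in the disc with $|\beta|<1/L$, let $m\to\infty$.
\end{proof}

\end{document}
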